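\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\SSP}{\textsc{StackSP}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\rev}{\operatorname{rev}}

\title{Stackelberg Pricing is Hard to Approximate, without PCPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Stackelberg shortest path game, a seller prices some edges of a
network whose other edges have fixed costs. A client then buys a cheapest
$s$-$t$ path, and the seller wants to earn as much as possible from it.

Chalermsook, Laekhanukit and Nanongkai proved that approximating the best
revenue within $2-\eps$ is NP-hard. Their proof, like the independent one of
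Briest and Khanna, needs the PCP theorem, parallel repetition, and a
decomposition of the client's path. We give a short reduction from ordinary
3SAT that needs none of the three. An appendix shows that the same idea yields
NP-hardness within $\Omega(\log m)$ for $m$ priceable edges, which is optimal
up to a constant factor.
\end{abstract}

\section{Introduction}

A toll operator controls some of the roads between two cities. A driver, who
knows what every road costs, will take the cheapest route. High tolls send the
driver elsewhere, and low tolls earn little. Which tolls should the operator
post?

This is the \emph{Stackelberg Shortest Path Game} (\SSP). An instance is a
directed graph with vertices $s$ and $t$. Its edges are \emph{fixed cost
edges}, which come with nonnegative costs, and $m$ \emph{variable cost edges},
for which the seller chooses nonnegative prices. For a path $P$, let $\fix(P)$
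be the total cost of its fixed cost edges, let $\rev(P)$ be the total price of
its variable cost edges, and put
\[ \cost(P)=\fix(P)+\rev(P). \]
The client buys an $s$-$t$ path $P$ of minimum cost, breaking ties in the
seller's favor. The objective is to maximize the revenue $\rev(P)$. For given
prices, the revenue can be found by one shortest path computation.

Labb\'e, Marcotte and Savard~\cite{LMS} introduced the problem. It has an
$O(\log m)$-approximation algorithm~\cite{RSM}, and the strongest lower bounds
that we know of approach the factor $2$~\cite{CLN,BK,BCKLN}. Those bounds take
their gap from a two-prover game, and so depend on the PCP
theorem~\cite{ALMSS} and the parallel repetition theorem~\cite{Raz}.

\paragraph{Our result and techniques}
We give a new proof of the main theorem of Chalermsook, Laekhanukit and
Nanongkai. The only hardness result it uses is the NP-hardness of 3SAT.

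\begin{theorem}[\cite{CLN}]\label{thm:main}
Approximating \SSP\ within a factor of $2-\eps$ is NP-hard for every fixed
$\eps>0$.
\end{theorem}

The earlier reductions line up gadgets that each represent one constraint. We
line up $k$ blocks that each represent the \emph{whole formula}. If the
formula is unsatisfiable, then any two blocks that the client crosses are in
conflict. This removes the need for a gap in the source problem. It also
removes the need to decompose the client's path, because a single conflict,
between the first and the last crossed block, bounds the revenue.

Arranging the same blocks differently gives a stronger bound, which to our
knowledge is new. It is not needed for Theorem~\ref{thm:main}. All logarithms
are to base $2$.

\begin{theorem}\label{thm:log}
Approximating \SSP\ within a factor of $\frac1{16}\log m$ is NP-hard.
\end{theorem}

\subsubsection*{Related work}
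Roch, Savard and Marcotte~\cite{RSM} proved strong NP-hardness and gave a
$(\frac12\log m+1)$-approximation algorithm. Briest, Hoefer and
Krysta~\cite{BHK} obtained a logarithmic ratio with one common price for all
edges. Joret~\cite{Joret} proved APX-hardness.

The proof of Theorem~\ref{thm:main} in~\cite{CLN} starts from the Raz
verifier. It orders the constraints so that most related ones are far apart,
and then decomposes the client's path in two phases. Briest and
Khanna~\cite{BK} independently ruled out a ratio of $2-o(1)$, unless NP has
quasi-polynomial time algorithms. Their reduction from Label Cover also gives
Theorem~\ref{thm:main}, and it is the simplest earlier proof known to us. It
needs no ordering step. It groups the gadgets into ``islands'', bounds the
revenue of each island, and decodes a labeling. The two groups later published
a joint paper~\cite{BCKLN}. Briest and Khanna asked whether a super-constant
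lower bound holds, and whether a sublogarithmic ratio is achievable.
Theorem~\ref{thm:log} answers both questions, assuming
$\mathrm{P}\ne\mathrm{NP}$.

\paragraph{Remark}
Several ingredients are borrowed. Clause gadgets with shortcuts between
opposite literals are due to Roch et al.~\cite{RSM}. Making a shortcut about
half as expensive as the route it replaces is due to Joret~\cite{Joret}. That
a shortcut limits the revenue both when the client uses it and when the client
only visits its ends is exploited in~\cite{Joret,CLN,BK}. Forcing a choice of
truth values by clauses $x\vee\bar x$ is a standard device. Our contribution
is to use entire formulas as the repeated unit, together with the analysis
that this allows.

\paragraph{Organization}
Section~\ref{sec:sat} records one fact about unsatisfiable formulas, and
Section~\ref{sec:red} builds the graph. Section~\ref{sec:int} explains the
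idea, and Section~\ref{sec:ana} proves Theorem~\ref{thm:main}.
Theorem~\ref{thm:log} is proved in the Appendix.

\section{3SAT and Selections}\label{sec:sat}

Take a 3CNF formula and append the clause $x\vee\bar x$ for each of its
variables $x$. Call the result $\phi$. Let $C_1,\dots,C_r$ be its clauses and
$n$ its number of literal occurrences. We call $\phi$ a \textsc{Yes-Instance}
if it is satisfiable and a \textsc{No-Instance} otherwise. The appended
clauses are always true, so telling the two apart is NP-hard~\cite{Cook}.

A \emph{selection} picks one literal from each clause of $\phi$. The picks
need not be consistent with one another.

\begin{lemma}\label{lem:conflict}
Let $\sigma$ and $\sigma'$ be selections of a \textsc{No-Instance}. Then there
is a literal $\lambda$ such that $\sigma$ picks $\lambda$ and $\sigma'$ picks
$\bar\lambda$.
\end{lemma}

\begin{proof}
Consider the assignment whose true literals are those that $\sigma$ picks from
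the appended clauses. It falsifies some clause. The literal that $\sigma'$
picks from that clause is false, so $\sigma$ picks its negation.
\end{proof}

\section{The Reduction}\label{sec:red}

\paragraph{Overview}
Fix $0<\eps\le1$ and let $k=\lceil 8/\eps\rceil$. We first build a block whose
paths are the selections of $\phi$. The instance $G$ consists of $k$ copies of
this block.

\subsection{Blocks and shortcuts}\label{sec:block}

A \emph{block} has vertices $w_0,\dots,w_r$, where $w_0$ is its
\emph{entrance} and $w_r$ its \emph{exit}. For each clause $C_a$ and each
literal $\lambda$ of $C_a$, it has a path
\[ w_{a-1}\rightarrow u\Rightarrow v\rightarrow w_a \]
through two new vertices $u$ and $v$. The middle edge is a variable cost edge
with \emph{label} $\lambda$. The other two edges have fixed cost $0$.

A path \emph{crosses} a block if it goes from the entrance to the exit using
only edges of the block. The labels along a crossing form a selection.

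To \emph{link} a block $B$ to a block $B'$ at cost $c$ is to add the following
edges of fixed cost $c$, called \emph{shortcuts}. For every literal $\lambda$,
there is a shortcut from the head of each edge labeled $\lambda$ in $B$ to the
tail of each edge labeled $\bar\lambda$ in $B'$.

\subsection{The Construction}

Put blocks $B_1,\dots,B_k$ in series, so that $B_i$ has entrance $z_{i-1}$ and
exit $z_i$. Let $s=z_0$ and $t=z_k$. Add two kinds of fixed cost edges, which
belong to no block.
\begin{itemize}
\item \textbf{Bypasses:} for each $i$, add an edge of cost $2$ from $z_{i-1}$
to $z_i$.
\item \textbf{Shortcuts:} for all $i<j$, link $B_i$ to $B_j$ at cost $j-i+1$.
\end{itemize}
The resulting graph $G$ is acyclic, has $O(k^2n^2)$ edges, and can be built in
polynomial time.

\section{Intuition and Overview of the Analysis}\label{sec:int}

\paragraph{The satisfiable case}
Because of the bypasses, the client never pays more than $2k$. A seller with a
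satisfying assignment can collect all of this. Making the false literals
unaffordable disables every shortcut, and each block can then be sold for $2$.

\paragraph{Getting the factor $2$}
Without a satisfying assignment, the seller loses about $1$ per block. For
each block that the client does not cross, at least $1$ is spent on a bypass
or a shortcut. The crossed blocks all lie in the stretch from the first
crossed block to the last. By Lemma~\ref{lem:conflict}, the client's path
visits both ends of a shortcut that spans this stretch. So the client pays
only about $1$ per block there, instead of $2$.

\section{Analysis}\label{sec:ana}

We show that a \textsc{Yes-Instance} admits revenue $2k$, while a
\textsc{No-Instance} admits at most $k+4$. Since
\[ \frac{2k}{k+4}=2-\frac{8}{k+4}>2-\eps, \]
a $(2-\eps)$-approximation algorithm earns more than $k+4$ exactly when $\phi$
is satisfiable. Theorem~\ref{thm:main} follows.

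\subsection{\textsc{Yes-Instance}}\label{sec:yes}

Fix a satisfying assignment. Give price $2k+1$ to every edge with a false
label. Give an edge with a true label price $2$ if it comes from the clause
$C_1$, and price $0$ otherwise.

Consider an $s$-$t$ path of cost at most $2k$. It has no false label. It
therefore has no shortcut, because the edges just before and just after a
shortcut must be variable cost edges with opposite labels. So the path crosses
or bypasses each block, and pays exactly $2$ either way. Thus no $s$-$t$ path
costs less than $2k$. Since every clause has a true literal, some path crosses
all the blocks using only true labels. It is a shortest path, and its revenue
is $2k$.

\subsection{\textsc{No-Instance}}\label{sec:no}

Fix any prices and any shortest $s$-$t$ path $P$.

\begin{lemma}\label{lem:fix}
$\fix(P)$ is at least the number of blocks that $P$ does not cross.
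\end{lemma}

\begin{proof}
Say that a bypass \emph{covers} its own block, and that a shortcut from $B_i$
to $B_j$ covers $B_i,\dots,B_j$. Each of these edges costs at least the number
of blocks it covers. If we delete the edges that cover a block $B$, then $B$
is in series with the parts of the graph before and after it, so every
remaining $s$-$t$ path crosses $B$. Hence each block that $P$ does not cross
is covered by an edge of $P$.
\end{proof}

The bypasses show that $\cost(P)\le 2k$. If $P$ crosses at most one block,
Lemma~\ref{lem:fix} gives $\rev(P)\le 2k-(k-1)=k+1$.

Otherwise, let $B_i$ and $B_j$ be the first and the last block that $P$
crosses, and let $\ell=j-i+1$. Lemma~\ref{lem:fix} gives
\[ \fix(P)\ge k-\ell. \]
By Lemma~\ref{lem:conflict}, the two crossings contain opposite labels. So
there is a shortcut of cost $\ell$ from a vertex $v$ of $P$ in $B_i$ to a
vertex $u$ of $P$ in $B_j$. Since $P$ visits $v$ before $z_i$, and $z_{j-1}$
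before $u$, the three subpaths $P[s,z_i]$, $P[v,u]$ and $P[z_{j-1},t]$
together contain every edge of $P$. Each of them is a shortest path between
its ends. Comparing the middle one with the shortcut, and the other two with
the bypasses, we get
\[ \cost(P)\le 2i+\ell+2(k-j+1)=2k-\ell+4. \]
Therefore $\rev(P)=\cost(P)-\fix(P)\le k+4$. This proves
Theorem~\ref{thm:main}.\qed

\newpage
\appendix
\section*{APPENDIX}
\section{Proof of Theorem~\ref{thm:log}}

We keep $\phi$ and the blocks of Section~\ref{sec:block}. This time we arrange
the blocks so that a client who takes a shortcut must cross the blocks from
which the longer shortcuts start or in which they end.

Let $L=\max\{8,\lceil\log n\rceil\}$, $N=2^L$ and $f(d)=\lceil d\log d\rceil$.
For positive integers $x$, $y$ and $d$,
\begin{equation}\label{eq:f}
f(x+y)-f(x)-f(y)\le x+y
\qquad\text{and}\qquad
dL-f(d)\le N.
\end{equation}
For the first inequality, convexity gives
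$x\log x+y\log y\ge(x+y)\log\frac{x+y}{2}$, so the integer $f(x)+f(y)+x+y$ is
at least $(x+y)\log(x+y)$. For the second, $dL-f(d)\le d\log(N/d)\le N$.

\subsection{The Construction}

For $i=0,\dots,N$, the \emph{station} $S_i$ consists of $N$ blocks in series,
in the order
\[
\underbrace{B_{i,i-1},\,B_{i,i-2},\,\dots,\,B_{i,0}}_{i\text{ blocks}},\quad
\underbrace{B_{i,N},\,B_{i,N-1},\,\dots,\,B_{i,i+1}}_{N-i\text{ blocks}}.
\]
Its \emph{center} $z_i$ is the vertex between the two groups. In particular,
$z_0$ is the first vertex of $S_0$, and $z_N$ is the last vertex of $S_N$. Add
new vertices $s$ and $t$ and the following fixed cost edges.
\begin{itemize}
\item For all $i<j$, link $B_{i,j}$ to $B_{j,i}$ at cost $f(j-i)$.
\item For each $i<N$, add an edge of cost $f(1)=0$ from the last vertex of
$S_i$ to the first vertex of $S_{i+1}$.
\item For each $i$, add an edge $s\to z_i$ of cost $iL$ and an edge $z_i\to t$
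of cost $(N-i)L$.
\end{itemize}
The graph is acyclic and can be built in polynomial time. Every edge from a
station $S_i$ to another station $S_j$ has $i<j$, goes from $B_{i,j}$ to
$B_{j,i}$, and costs $f(j-i)$.

We show that a \textsc{Yes-Instance} admits revenue $NL$, while a
\textsc{No-Instance} admits at most $4N$. Since $m=N(N+1)n<N^4$, the gap $L/4$
exceeds $\frac1{16}\log m$, and the theorem follows.

\subsection{\textsc{Yes-Instance}}

Fix a satisfying assignment. Give price $NL+1$ to every edge with a false
label. Give an edge with a true label price $L$ if it comes from $C_1$ in a
block of the form $B_{i,i+1}$, and price $0$ otherwise.

As in Section~\ref{sec:yes}, an $s$-$t$ path of cost at most $NL$ has no false
label and no shortcut. So it steps from $s$ to some $z_i$, follows the
stations in order to some $z_j$ with $j\ge i$, and steps to $t$. Its cost is
$iL+(j-i)L+(N-j)L=NL$. Since every clause has a true literal, there is such a
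path with $i=0$ and $j=N$. It is a shortest path, and its revenue is $NL$.

\subsection{\textsc{No-Instance}}

Fix any prices and any shortest $s$-$t$ path $P$. Let $x_1<\dots<x_q$ be the
indices of the stations that $P$ meets, and let $R(b)$ be the revenue from the
edges of $P$ in $S_b$. The path enters each of these stations at or before the
center, leaves at or after the center, and never returns. So it visits each of
their centers. If $q=1$, then $P$ is $s\to z_{x_1}\to t$ and earns nothing.
Assume that $q\ge2$.

\paragraph{Inner stations}
Let $a<b<c$ be consecutive terms of $x_1,\dots,x_q$. The path leaves $S_a$
from $B_{a,b}$, so it crosses $B_{a,c}$, which lies between $z_a$ and
$B_{a,b}$. It enters $S_c$ in $B_{c,b}$, so it crosses $B_{c,a}$, which lies
between $B_{c,b}$ and $z_c$. By Lemma~\ref{lem:conflict}, some shortcut from
$B_{a,c}$ to $B_{c,a}$ has both ends on $P$. The subpath of $P$ between these
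ends therefore costs at most $f(c-a)$. It contains all edges of $P$ in $S_b$,
as well as the edges by which $P$ enters and leaves $S_b$. By~\eqref{eq:f},
\[ R(b)\le f(c-a)-f(b-a)-f(c-b)\le c-a. \]
So the inner stations together earn at most
$\sum_{h=2}^{q-1}(x_{h+1}-x_{h-1})\le2N$.

\paragraph{The first and the last station}
The subpath $P[s,z_{x_2}]$ costs at least $x_1L+R(x_1)+f(x_2-x_1)$. It costs
at most $x_2L$, because of the edge $s\to z_{x_2}$. With $d=x_2-x_1$, we get
$R(x_1)\le dL-f(d)\le N$ from~\eqref{eq:f}. In the same way, comparing
$P[z_{x_{q-1}},t]$ with the edge $z_{x_{q-1}}\to t$ gives
$R(x_q)\le dL-f(d)\le N$ for $d=x_q-x_{q-1}$.

Adding the three bounds gives $\rev(P)\le4N$.\qed

\end{document}
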